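\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ds}{\mathrm{d}^s}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{Local inversion of the geodesic ray transform\\ of tensors of any rank by rescaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Hoop, Uhlmann and Zhai showed that in dimension $n\ge3$ the geodesic ray transform of symmetric $4$-tensors is stably invertible modulo potential fields, both near a strictly convex boundary point and along a convex foliation. We give a short proof, valid for every rank, from the Fourier slice theorem and the classical pseudodifferential calculus. It needs no scattering or semiclassical calculus, no exponential weights and no boundary value problem for the gauge. The local and global theorems follow from one estimate, which gains half a derivative over theirs.
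\end{abstract}

\section{Introduction}

In an isotropic elastic body with density $\varrho$ and Lam\'e parameters $\lambda,\mu$, the \textit{P} waves have speed $c_P=\sqrt{(\lambda+2\mu)/\varrho}$, and their rays are the geodesics of $c_P^{-2}\dd s^2$. A small anisotropic term $a_{ijkl}$ in the stiffness tensor changes the travel time along a ray $\gamma$, to first order, by a constant multiple of
\[
\int_\gamma \varrho^{-1}c_P^{-6}\,a_{ijkl}\dot\gamma^i\dot\gamma^j\dot\gamma^k\dot\gamma^l\,\dd t;
\]
see \cite{CJ,Sh}. Linearized \textit{qP}-wave tomography thus asks what such integrals reveal about a tensor of rank four.

On a compact Riemannian manifold $(M,g)$ with boundary, the corresponding transform of a symmetric $m$-tensor field is
\begin{equation}
If(\gamma)=I_mf(\gamma)=\int_\gamma\langle f(\gamma(t)),\dot\gamma^m(t)\rangle\,\dd t,
\end{equation}
for geodesics $\gamma$ joining boundary points. It annihilates the potential fields $\ds v$, where $\ds$ is the symmetrized covariant derivative and $v|_{\partial M}=0$. It is called s-injective if it annihilates nothing else. On simple manifolds this is known for $m=0,1$ \cite{Mu,AR}, in dimension two \cite{PSU}, under curvature conditions \cite{PS,Sh}, and for generic metrics when $m=2$ \cite{SU2}.

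The local problem in dimension $n\geq 3$ was solved by Uhlmann and Vasy \cite{UV} for $m=0$, by Stefanov, Uhlmann and Vasy \cite{SUV} for $m=1,2$, and by de Hoop, Uhlmann and Zhai \cite{HUZ} for $m=4$, with the remark that their calculation adapts to other ranks. These proofs place an exponentially conjugated normal operator in Melrose's scattering calculus and check its ellipticity at fiber infinity and at an artificial boundary. For tensors they also solve Dirichlet problems for a Witten-type Laplacian on nested domains, using weighted Korn and Poincar\'e inequalities. Vasy \cite{V} streamlined the scalar case with a semiclassical calculus adapted to the foliation. His local theorem still uses the scattering calculus, as does later work on tensors \cite{UZ}. Our purpose is to prove the two theorems in the introduction of \cite{HUZ} without this machinery.

Let $M=\{\rho\ge0\}$ be a compact strictly convex domain, with defining function $\rho$, in a manifold $(\tilde M,g)$ that we may take to be closed. We assume $n=\dim M\ge3$ and $m\ge1$ throughout. We consider smooth functions $\tilde x$ at points where
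\begin{equation}\label{conc}
\dd\tilde x\ne0,\qquad \nabla^2\tilde x>0\ \text{ on }\ker\dd\tilde x,\qquad \dd\tilde x\notin\R_+\dd\rho\ \text{ at points of }\partial M.
\end{equation}
The first two conditions say that the level sets are strictly concave. The third is automatic in the local and global settings below, and is weaker than the transversality used in \cite[Section 3]{HUZ}.

For $\Omega\subset M$, let $\cM_\Omega$ be the set of $\Omega$-local geodesics, those that lie in $\Omega$ and end on $\partial M$. As in \cite{UV}, $H^s(\cM_\Omega)$ consists of restrictions from the manifold $\cM$ of geodesics of a neighborhood of $M$. Only a compact part of $\cM$ will enter each estimate.

Fix $p\in\partial M$. Let $\tilde x$ satisfy \eqref{conc} at $p$, with $\tilde x(p)=0$ and $\dd\tilde x(p)=-\dd\rho(p)$, and let $M\cap\{\tilde x\ge-c\}$ shrink to $p$ as $c\downarrow 0$. The usual choice is $-\rho-\varepsilon|z-p|^2$ near $p$. Put $\Omega_c=M\cap\{\tilde x>-c\}$.

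\begin{theorem}\label{local}
There is $c_0>0$ such that the following holds for $\Omega=\Omega_c$, $0<c<c_0$. Symmetric $m$-tensors $f\in L^2(\Omega)$ have a linear decomposition
\[
f=u+\ds v,\qquad u\in L^2(\Omega),\quad v\in H^1(\Omega),\quad v|_{\partial M\cap\Omega}=0,
\]
in which $u$ is determined by $If|_{\cM_\Omega}$. The map $If\mapsto u$ is continuous: for every $s\ge0$ and every compact $K\subset\Omega$, which may meet $\partial M$,
\begin{equation}\label{stab}
\|u\|_{H^{s-1}(K)}\le C\|If\|_{H^s(\cM_\Omega)},\qquad f\in H^s(\Omega).
\end{equation}
The same holds for the slabs $\Omega_{\tau,c}=M\cap\{\tau-c<\tilde x\le\tau\}$, and one $c_0$ serves for all $\tau$ in a compact set of levels on which \eqref{conc} holds.
\end{theorem}

For a slab, the lid $\{\tilde x=\tau\}$ counts as part of the boundary: $v$ vanishes on it and local geodesics may end on it. If the lid meets $\partial M$, the norm in \eqref{stab} is to be taken on a compact part of $\cM$, with $If=0$ on geodesics that miss the slab. This is how the data enter the normal operator of \cite{HUZ}.

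\begin{theorem}\label{global}
Suppose that $\tilde x\le0$ on $M$, that $M\cap\{\tilde x=0\}=\partial M$, and that the level sets $\{\tilde x=t\}$, $-T<t\le0$, are strictly concave. Then, for each $\tau\in(-T,0)$, the decomposition in Theorem~\ref{local} and the estimate \eqref{stab} hold on $\Omega=M\cap\{\tilde x>\tau\}$. In particular, $If=0$ implies $f=\ds v$ on $\Omega$.
\end{theorem}

Conjugate points are allowed. Both results come from Theorem~\ref{main}, which controls $u$ in $H^{s-1/2}$.

The idea is as follows. We define $v$ by averaging integrals of $f$ over a cone of rays along which $\tilde x$ increases. On a box of height $h$ and width $h^{1/2}$, geodesics are almost straight lines, and for lines the local problem is solved plane by plane. Repeating the Euclidean solution finitely many times leaves an error $O(h^k)$, with $k$ as large as we please. If $F(a)$ is the $H^{-1/2}$ norm of $u$ above the level $a$, this gives
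\[
F(a)\le C_kh^{-N}\bigl(\|If\|_{L^2}+F(a+h)+h^kF(a-h)\bigr)
\]
with $N$ independent of $k$. A bisection argument removes the last term. Since fixed powers of $h$ do no harm, the boxes can be patched together crudely, and no special calculus is needed.

Several ingredients are borrowed. The use of geodesics nearly tangent to the level sets is from \cite{UV}, and the parabolic scaling underlies the calculi in \cite{UV,V}. Lemmas~\ref{psido} and~\ref{normal} are standard facts of the kind found in \cite{SU1,SU3,FSU}. Lemma~\ref{flat} uses Sharafutdinov's Saint-Venant operator \cite{Sh}; see \cite{BS} for sharp Euclidean estimates with full data. Left inverses obtained by averaging over cones go back to Sobolev and Reshetnyak \cite{R}, and a general theory is given by Isett, Mao, Oh and Tao \cite{IMOT}. The bisection resembles the doubling lemma of \cite{PQS}. What appears to be new is the inequality for $F$ and its use in place of an analysis at the artificial boundary.

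\section{Pseudodifferential property and the model problem}

We regard a symmetric $m$-tensor field as a function of $\beta=(z,\theta)$ in the tangent bundle that is a homogeneous polynomial of degree $m$ in $\theta$. If $\varphi_t\beta=(\gamma_\beta(t),\dot\gamma_\beta(t))$ is the geodesic flow, then
\begin{equation}\label{ftc}
(\ds v)(\varphi_t\beta)=\frac{\dd}{\dd t}\,v(\varphi_t\beta).
\end{equation}
Thus $I$ and $\ds$ involve only the connection. This matters because our rescaling makes the metric degenerate, while the connection converges. In this section the connection is any torsion-free one, and adjoints refer to any smooth densities and inner products.

For an open set $O$, the $H^r(O)$ norm is the least $H^r$ norm of an extension. We abbreviate
\[
\|f\|_O=\|f\|_{H^{-1/2}(O)},\qquad\text{so that}\quad \|\chi f\|_{H^{-1/2}}\le C\|\chi\|_{C^1}\|f\|_O\quad\text{if }\supp\chi\subset O.
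\]
Besides the symbol calculus, we use two facts about the classical classes $\Psi^l$ \cite[Section 18.1]{H}. An operator in $\Psi^l$ with compactly supported kernel maps $H^r$ to $H^{r-l}$, with norm bounded by finitely many seminorms of its amplitude. If the principal symbol of $A\in\Psi^{-1}$ is injective at all nonzero covectors over $p$, and $\chi'=1$ near $p$, then for some $\chi$ equal to $1$ near $p$,
\begin{equation}\label{elliptic}
\|\chi u\|_{H^r}\le C\bigl(\|\chi'Au\|_{H^{r+1}}+\|u\|_{H^{-1/2}}\bigr).
\end{equation}
Here and below, the left side of an estimate is finite whenever the right side is.

Call a compact set of tangent vectors \emph{short} if $(z,\xi)\mapsto(z,\exp_z\xi)$ is an embedding on some fiberwise star-shaped neighborhood of it.

\begin{lemma}\label{psido}
Let $j\ge1$, and let $B(z,\theta,t)$ be smooth, matrix valued and compactly supported, with the vectors $t\theta$ on its support forming a short set. Then
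\[
Af(z)=\int_{T_z}\int_0^\infty t^{j-1}B(z,\theta,t)f(\exp_zt\theta)\,\dd t\,\dd\theta
\]
belongs to $\Psi^{-j}$, with principal symbol $\int_0^\infty t^{j-1}\int e^{it\theta\cdot\zeta}B(z,\theta,0)\,\dd\theta\,\dd t$. If $B$ and the connection depend smoothly on parameters, with supports in a fixed compact set, then $A:H^r\to H^{r+j}$ is locally Lipschitz in the parameters.
\end{lemma}

\begin{proof}
In local trivializations put $a(z,\zeta)=\int_0^\infty t^{j-1}\int e^{it\theta\cdot\zeta}B(z,\theta,t)\,\dd\theta\,\dd t$. The inner integral is a Schwartz function of $t\zeta$. Hence, with $L$ large,
\[
|\partial_z^{\alpha'}\partial_\zeta^\alpha a|\le C\int_0^Ct^{j-1+|\alpha|}\langle t\zeta\rangle^{-L}\,\dd t\le C\langle\zeta\rangle^{-j-|\alpha|}.
\]
Replacing $B(z,\theta,t)$ by $B(z,\theta,0)$ makes an error with an extra factor $t$, thus of order $-j-1$. By Fourier inversion, the kernel of $A$ is
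\[
(2\pi)^{-n}\int e^{-i\xi\cdot\zeta}a(z,\zeta)\,\dd\zeta,\qquad \xi=\exp_z^{-1}z',
\]
times a smooth cutoff and a Jacobian, both equal to $1$ on the diagonal. This is smooth for $z\ne z'$. Near the diagonal, $\xi=\Xi(z,z')(z'-z)$ with $\Xi(z,z)=\mathrm{Id}$. Taking $\Xi^T\zeta$ as the new variable gives the standard phase and an amplitude in $S^{-j}$. The parameter derivatives of this amplitude also lie in $S^{-j}$.
\end{proof}

For a real, smooth, compactly supported function $w$ on the domain of the flow, set
\[
J_wf(\beta)=\int w(\beta,t)f(\varphi_t\beta)\,\dd t.
\]

\begin{lemma}\label{normal}
{\rm(a)} Suppose that the vectors $(t-t')\dot\gamma_\beta(t')$ with $(\beta,t),(\beta,t')\in\supp w$ form a short set. Then $J_w^*J_w\in\Psi^{-1}$, with parameter dependence as in Lemma~\ref{psido}. If $w(z,\theta,0)\ne0$ for some $\theta\in\ker\zeta$, then every polynomial in the kernel of its principal symbol at $(z,\zeta)$ is divisible by the linear form $\zeta$.

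{\rm(b)} For every $w$ and $s\ge0$, the maps $J_w:H^{s-1/2}\to H^s$ and $J_w^*:H^s\to H^{s+1/2}$ are bounded.
\end{lemma}

\begin{proof}
(a) Write $\|J_wf\|_{L^2}^2$ as an integral in $(\beta,t,t')$ and take $\varphi_{t'}\beta$, $r=t-t'$ and $t'$ as new variables. Integration in $t'$ gives
\[
\|J_wf\|_{L^2}^2=\iint w^\sharp(\beta,r)f(\varphi_r\beta)\overline{f(\beta)}\,\dd r\,\dd\beta.
\]
Here $w^\sharp\in C_c^\infty$ and $w^\sharp(\beta,0)\ge0$, with strict inequality if $w(\beta,0)\ne0$. Lemma~\ref{psido} applies to the parts $r>0$ and $r<0$. The quadratic form of the principal symbol is therefore
\[
\mathsf f\longmapsto2\pi\int\delta(\theta\cdot\zeta)\,w^\sharp(z,\theta,0)\,|\mathsf f(\theta)|^2\,\dd\theta.
\]
If this is zero, the polynomial $\mathsf f$ vanishes on a nonempty open subset of $\ker\zeta$, so it is divisible by $\zeta$.

(b) Passing to components, we may take $m=0$. For $s=0$, a fine partition of unity in $t$ reduces the claim to (a) and duality. A first derivative of $J_wf$ is a sum of operators of the same form applied to $f$ and its first derivatives. The same is true of the adjoints, which are the operators $U\mapsto\iint w'(z,\theta,t)U(\varphi_{-t}(z,\theta))\,\dd t\,\dd\theta$ with $w'\in C_c^\infty$. This gives integer $s$, and interpolation gives the rest.
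\end{proof}

We turn to the Euclidean model. Write $z=(y,z_n)\in\R^n$ and $q(z)=z_n+|y|^2$, and put
\[
\cC=\{z_n\ge-1,\ q\le2\}\subset\{|z|\le2\},\qquad
\Lambda_\ell=\{(z,\theta):|z|\le3,\ z_n\ge\ell,\ |\theta|=1,\ \theta_n=0\}.
\]
Fix a smooth $\sigma(z_n)$ supported in $z_n>-1$ and equal to $1$ for $z_n\ge-3/4$. Let $I^0$ and $\ds_0$ be the Euclidean operators.

\begin{lemma}\label{flat}
There is a linear map $P$ from $L^2$ fields of rank $m$ supported in $\cC$ to $H^1$ fields of rank $m-1$ supported in $\cC$ with the following property. For $-1/2\le\ell\le0$ and every neighborhood $V$ of $\Lambda_\ell$,
\[
\|Pf\|_{\{z_n>\ell\}}\le C\|f\|_{\{z_n>\ell\}},\qquad \|f-\ds_0Pf\|_{\{z_n>\ell\}}\le C\|I^0f\|_{L^2(V)}.
\]
\end{lemma}

\begin{proof}
Let $D_\eta=\eta\cdot\partial_z$, so that $\ds_0v(z,\eta)=D_\eta v(z,\eta)$. Expand $f(z,\eta+r\theta)=\sum_{j=0}^mr^jf_j(z;\theta,\eta)$. The Saint-Venant operator and its Fourier transform in $z$ are
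\[
W_{\theta,\eta}f=\sum_{j=0}^mD_\theta^{m-j}(-D_\eta)^jf_j,\qquad
\widehat{W_{\theta,\eta}f}(\zeta)=i^m\hat f\bigl(\zeta,(\zeta\cdot\theta)\eta-(\zeta\cdot\eta)\theta\bigr).
\]
This is a polynomial in $(\theta,\eta)$, and we write $Wf$ for the list of its coefficients.

\emph{Step 1: $Wf$ controls $f$ modulo potentials.} For $\theta_n>0$, the operator $T_\theta U(z)=-\int_0^\infty U(z+t\theta)\,\dd t$ inverts $D_\theta$ on distributions vanishing for large $z_n$, and it commutes with derivatives. Choose $\phi\in C_c^\infty$ supported close to $e_n$, with integral $1$. Applying $T_\theta^m$ to $W_{\theta,\eta}f$ and averaging, we get
\begin{equation}\label{homotopy}
(f-\ds_0P_0f)(\cdot,\eta)=\int\phi(\theta)T_\theta^mW_{\theta,\eta}f\,\dd\theta,\qquad
P_0f(\cdot,\eta)=\sum_{j=1}^m(-D_\eta)^{j-1}\int\phi(\theta)T_\theta^jf_j\,\dd\theta.
\end{equation}
Note that $P_0f$ has degree $m-1$ in $\eta$. Since
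\[
T_\theta^jU(z)=\frac{(-1)^j}{(j-1)!}\int_0^\infty t^{j-1}U(z+t\theta)\,\dd t,
\]
Lemma~\ref{psido} shows that, between bounded sets, $P_0$ has order $-1$ and the operator acting on $Wf$ has order $-m$.

Rays with direction close to $e_n$ cross $\{q=2,\ z_n\ge-1\}$ only outwards. Hence $P=\sigma P_0$ preserves support in $\cC$. Also $z_n$ increases along these rays, so the outputs of both operators on $\{z_n>\ell\}$ depend only on their inputs there. Apply them to extensions of least norm, inserting cutoffs equal to $1$ near $\cC$ before and after. This gives the bound on $Pf$, and
\begin{equation}\label{W1}
\|f-\ds_0Pf\|_{\{z_n>\ell\}}\le C\|Wf\|_{H^{-m-1/2}(\{z_n>\ell\})}.
\end{equation}

\emph{Step 2: $I^0f$ controls $Wf$.} Let $(\theta,\eta)$ range over a small ball $\mathcal B\subset\R^{2n}$ about $(e_1,e_2)$, and let $\nu$ be the projection of $e_n$ onto $\{\theta,\eta\}^\perp$. Because $n\ge3$, $\nu$ is close to $e_n$. Given $\mu>0$, we may thus assume $|\nu\cdot z-z_n|<\mu$ for $|z|\le3$. Let $f^\nu=\sigma_1(\nu\cdot z)f$, where $\sigma_1$ increases from $0$ to $1$ on $[\ell-2\mu,\ell-\mu]$. Then $f^\nu=f$ on $\{z_n>\ell\}$, and the cutoff is constant along lines with direction $\omega_\alpha=\theta\cos\alpha+\eta\sin\alpha$. Every line meeting $\cC$ has a chord of length at least $2$ in $\{|z|\le3\}$. The Fourier slice theorem and Plancherel's formula therefore give
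\begin{align*}
C\int_0^{2\pi}\!\!\int_{|z|\le3,\ z_n\ge\ell-3\mu}|I^0f(z,\omega_\alpha)|^2\,\dd z\,\dd\alpha
&\ge\int_0^{2\pi}\!\!\int\delta(\zeta\cdot\omega_\alpha)\,|\widehat{f^\nu}(\zeta,\omega_\alpha)|^2\,\dd\zeta\,\dd\alpha\\
&=2\int r^{-2m-1}\,|\widehat{W_{\theta,\eta}f^\nu}(\zeta)|^2\,\dd\zeta,
\end{align*}
where $r^2=(\zeta\cdot\theta)^2+(\zeta\cdot\eta)^2$. For the equality, note that $\zeta\cdot\omega_\alpha$ vanishes, with derivative $\pm r$, exactly when $\omega_\alpha=\pm r^{-1}((\zeta\cdot\theta)\eta-(\zeta\cdot\eta)\theta)$. As $r\le C|\zeta|$, the last integral dominates $\|W_{\theta,\eta}f\|^2_{H^{-m-1/2}(\{z_n>\ell\})}$.

Now integrate over $\mathcal B$. For each $\alpha$, the map $(\theta,\eta)\mapsto\omega_\alpha$ is a rotation of $\R^{2n}$ followed by projection to $\R^n$. So the left side becomes at most $C\|I^0f\|_{L^2(V)}^2$ if $\mu$ and $\mathcal B$ are small. The $L^2(\mathcal B)$ norm of a Hilbert space valued polynomial of fixed degree bounds its coefficients. Hence the right side of \eqref{W1} is at most $C\|I^0f\|_{L^2(V)}$.
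\end{proof}

Next consider a smooth family of connections on $\{|z|<50\}$, indexed by small $\epsilon\ge0$, whose Christoffel symbols vanish at $\epsilon=0$. Let $\ds_\epsilon$ be the symmetric differential, and let $I^\epsilon f(\beta)=\int_{-10}^{10}f(\varphi^\epsilon_t\beta)\,\dd t$. Fix a bounded neighborhood $V$ of $\Lambda_{-1/2}$ so small that, for $\beta\in V$ and small $\epsilon$,
\begin{equation}\label{V}
\begin{gathered}
z_n>-3/4\ \text{ on }\gamma_\beta([-10,10]),\qquad \gamma_\beta(t)\notin\cC\ \text{ for }7\le|t|\le10,\\
q(\gamma_\beta(\pm10))>20>q(\gamma_\beta(0)).
\end{gathered}
\end{equation}
This is possible because these conditions hold for straight lines with $\beta\in\Lambda_{-1/2}$.

\begin{proposition}\label{perturb}
For every $k\in\mathbb N$ there are $C,\epsilon_0>0$ such that, if $\epsilon\le\epsilon_0$ and $f\in L^2$ is supported in $\cC$, then some $v\in H^1$ supported in $\cC$ satisfies
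\[
\|f-\ds_\epsilon v\|_{\{z_n>-1/4\}}\le C\|I^\epsilon f\|_{L^2(V)}+C\epsilon^k\|f\|_{H^{-1/2}}.
\]
The constants are locally uniform in any further smooth parameters.
\end{proposition}

\begin{proof}
Let $-1/2\le\ell<\ell'\le-1/4$. Take $\chi\in C_c^\infty(V;[0,1])$ equal to $1$ near $\Lambda_{\ell'}$, and $\psi\in C_c^\infty(-10,10)$ equal to $1$ on $[-8,8]$. Let $J_\epsilon$ be the operator $J_w$ with $w=\chi(\beta)\psi(t)$ for the connection with index $\epsilon$. On fields supported in $\cC$ we have $J_\epsilon=\chi I^\epsilon$ and, by \eqref{ftc}, $J_\epsilon\ds_\epsilon=0$.

If $\supp\chi$ is close to $\Lambda_{\ell'}$ and $\epsilon$ is small, then $J_\epsilon$ and $J_0$ see only the region $\{z_n>\ell\}$. By Lemma~\ref{normal}(a), $J_\epsilon^*J_\epsilon-J_0^*J_0$ is $O(\epsilon)$ from $H^{-1/2}$ to $H^{1/2}$. Thus
\[
\|J_0f'\|_{L^2}^2\le\|J_\epsilon f'\|_{L^2}^2+C\epsilon\|f'\|^2_{\{z_n>\ell\}}.
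\]
Let $f'=f-\ds_\epsilon v'$ with $v'\in H^1$ supported in $\cC$, so that $J_\epsilon f'=\chi I^\epsilon f$. The difference $\ds_\epsilon-\ds_0$ is multiplication by a matrix that is $O(\epsilon)$ in $C^1$. Lemma~\ref{flat} now gives
\[
\|f'-\ds_\epsilon Pf'\|_{\{z_n>\ell'\}}\le C\|J_0f'\|_{L^2}+C\epsilon\|f'\|_{\{z_n>\ell'\}}
\le C\|I^\epsilon f\|_{L^2(V)}+C\epsilon^{1/2}\|f'\|_{\{z_n>\ell\}}.
\]
Starting from $f'=f$, apply this $2k$ times, with levels increasing from $-1/2$ to $-1/4$.
\end{proof}

\section{Proofs of the main results}

We treat all the domains at once. Let $x\in C^\infty(\tilde M)$ and $b>0$, and put
\[
M_b=M\cap\{x\le b\},\qquad \Omega=M_b\cap\{x>0\}.
\]
Assume that $x$ satisfies \eqref{conc} on $M_b\cap\{x\ge0\}$. Let $X=\{\rho>-\kappa,\ -\kappa<x<b+\kappa\}$, with $\kappa>0$ so small that on $\overline X$ we have \eqref{conc}, and also $\nabla^2\rho<0$ on $\ker\dd\rho$ wherever $\rho\le0$.

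Along a geodesic in $X$, every critical point of $x$ is a strict minimum, and every critical point of $\rho$ with $\rho\le0$ is a strict maximum. Hence, on a geodesic segment in $X$ from $z$ to $z'$,
\begin{equation}\label{max}
x\le\max\{x(z),x(z')\},\qquad \rho\ge\min\{0,\rho(z),\rho(z')\}.
\end{equation}
Such segments have bounded length, since $e^{\lambda x}$ is strictly convex on $\overline X$ for large $\lambda$.

Let $\cM_+$ be the set of maximal geodesics of $X$ on which $x$ attains a positive minimum. It is parametrized by the unit vectors in $\ker\dd x$ over $X\cap\{x>0\}$. These form a hypersurface of the sphere bundle transversal to the flow, so this is a chart of $\cM$. By \eqref{max}, each such geodesic meets $\Omega$ in one local geodesic, in a point, or not at all.

Let $\cG\subset TX$ be the open set of nonzero vectors tangent to these geodesics. We view $If$ also as a function on $\cG$, homogeneous of degree $m-1$. Since $\cG\to\cM_+$ is a submersion, for each $\chi\in C_c^\infty(\cG)$ there is $\phi\in C_c^\infty(\cM_+)$ with
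\begin{equation}\label{pull}
\|\chi If\|_{H^s(\cG)}\le C\|\phi If\|_{H^s(\cM_+)}.
\end{equation}
By \eqref{max} and the length bound, the pairs $(\beta,t)$ with $\beta\in\supp\chi$ and $\gamma_\beta(t)\in M_b$ form a compact subset of the domain of the flow in $X$. Let $w$ be $\chi(\beta)$ times a cutoff equal to $1$ near this set. Then, using \eqref{ftc},
\begin{equation}\label{IJ}
\chi If=J_wf,\qquad I\ds v=0\ \text{ on }\cG,\qquad\text{for $f\in L^2$ and $v\in H^1$ supported in }M_b.
\end{equation}

We begin with the gauge.

\begin{lemma}\label{gauge}
There is $Q\in\Psi^{-1}(\tilde M)$, from tensors of rank $m$ to tensors of rank $m-1$, such that
\begin{enumerate}
\item[\rm(i)] $\dist(z,z')\le C(x(z')-x(z))$ on the support of its kernel $Q(z,z')$;
\item[\rm(ii)] $Q$ preserves support in $M_b$;
\item[\rm(iii)] $Q\ds v=v$ whenever $\supp v\subset X$.
\end{enumerate}
\end{lemma}

\begin{proof}
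Let $\mathcal O\subset T\tilde M$ be the open set of vectors with $\dd x(\theta)>0$ that also satisfy $\dd\rho(\theta)<0$ if based on $\partial M$. By \eqref{conc} it meets every fiber over $\overline X$. Choose $0\le\phi\in C_c^\infty(\mathcal O)$ not vanishing identically on any of these fibers. The Gram operator $\mathsf v\mapsto\int\phi(z,\theta)\mathsf v(\theta)(\theta^\flat)^{m-1}\,\dd\theta$ on symmetric $(m-1)$-tensors at $z$ is positive definite for $z$ near $\overline X$. Apply its inverse to $\phi\,(\theta^\flat)^{m-1}$ and cut off in $z$. This gives a tensor valued $\Pi\in C_c^\infty(\mathcal O)$ with
\[
\int\Pi(z,\theta)\,\mathsf v(\theta)\,\dd\theta=\mathsf v,\qquad z\in X.
\]
Let $\psi(t)$ equal $1$ near $0$, with support so small that the geodesics below are short and keep their velocities in a compact subset of $\mathcal O$. Define
\[
Q_0f(z)=-\int\Pi(z,\theta)\int_0^\infty\psi(t)f(\varphi_t(z,\theta))\,\dd t\,\dd\theta,
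\]
and define $R$ on tensors of rank $m-1$ by the same formula with $\psi'$ in place of $\psi$. Both are in $\Psi^{-1}$ by Lemma~\ref{psido}. Both satisfy (i), because $\dd x(\dot\gamma)\ge|\dot\gamma|/C$ along these geodesics. Both satisfy (ii), because these geodesics also cannot enter $M$.

Integration by parts gives $Q_0\ds v=v-Rv$ when $\supp v\subset X$. Since $\psi'=0$ near $0$, the difference $x(z')-x(z)$ has a positive lower bound on the support of the kernel of $R$. As $x$ is bounded, $R$ is nilpotent. Properties (i) and (ii) are preserved by composition, so the finite sum $Q=\sum_{j\ge0}R^jQ_0$ has all three properties.
\end{proof}

Let $S=\mathrm{Id}-\ds Q\in\Psi^0$. Given $f\in L^2(\Omega)$, extend it by zero and set
\begin{equation}\label{dec}
v=Qf\in H^1(\tilde M),\qquad u=Sf=f-\ds v\in L^2(\tilde M).
\end{equation}
Both fields are supported in $M_b$, so $v$ has the required boundary values. Moreover,
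\begin{equation}\label{u}
Iu=If\ \text{ on }\cG,\qquad Qu=0\ \text{ and }\ Su=u\ \text{ on }\{x>0\}.
\end{equation}
The first identity is \eqref{IJ}. For the others, note that $Qu=v-Q\ds v$. Split $v$ into a part supported in $X$ and a part supported in $\{x\le0\}$, and apply (iii) to the first and (i) to the second.

Put $F(a)=\|u\|_{\{x>a\}}$. This function is bounded, nonincreasing, and zero for $a\ge b$. No constant below depends on $f$.

\begin{lemma}\label{three}
For each $a_0>0$ there are $N\in\mathbb N$ and a compact $\cK\subset\cG$ such that, for every $k\in\mathbb N$ and suitable $C_k,h_k>0$,
\[
F(a)\le C_kh^{-N}\bigl(\|If\|_{L^2(\cK)}+F(a+h)+h^kF(a-h)\bigr),\qquad a\ge a_0,\quad 0<h\le h_k.
\]
\end{lemma}

\begin{proof}
Write $A\lesssim B$ for $A\le C_kh^{-N}B$ with some $N$ depending only on $n$ and $m$. Let $p\in\Omega$ with $x(p)\ge a$, and let $B_p$ be the ball of radius $h^2$ about $p$. It suffices to prove, uniformly in $p$, that
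\begin{equation}\label{ball}
\|u\|_{B_p}\lesssim\|If\|_{L^2(\cK)}+F(a+h)+h^kF(a-h).
\end{equation}
Indeed, $\Omega\cap\{x\ge a\}$ is covered by $O(h^{-2n})$ such balls, with a subordinate partition of unity whose gradients are $O(h^{-2})$.

\emph{Step 1: rescaling.} Complete $x$ to a coordinate system by functions $Y_1,\dots,Y_{n-1}$ that vanish at $p$ and satisfy $\sum\dd Y_i^2=\frac12\nabla^2x$ on $\ker\dd x(p)$. Put $Z=x-x(p)-|Y|^2$. Then $\nabla^2Z$ vanishes on $\ker\dd x(p)$. In the coordinates $(Y,Z)$ this says that $\Gamma^n_{ij}(p)=0$ for $i,j<n$. Set
\[
\epsilon=h^{1/2},\qquad y=Y/\epsilon,\qquad z_n=Z/\epsilon^2,\qquad\text{so that}\quad x=x(p)+hq(z).
\]
The new Christoffel symbols are $\epsilon^{d_i+d_j-d_l}\Gamma_{ij}^l(\epsilon y,\epsilon^2z_n)$, where $d_n=2$ and $d_i=1$ for $i<n$. The exponent is positive unless $l=n$ and $i,j<n$, when it is zero. So all the symbols are smooth in $\epsilon$ and vanish at $\epsilon=0$.

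The coordinates can be chosen to depend smoothly on $p$, locally. By compactness, Proposition~\ref{perturb} applies uniformly for $p\in\Omega\cap\{x\ge a_0\}$. For fields supported in $\{|z|\le3\}$, the rescaling changes $H^{-1/2}$ norms by at most a fixed power of $h$.

\emph{Step 2: the data.} Write $u=u'+u''$, where $u'=\chi((x-x(p))/h)u$, with $\chi=1$ on $(-\infty,3/2]$ and $\chi=0$ on $[2,\infty)$. In the rescaled chart let $\tilde f=\sigma(z_n)u'$. This is $u$ times a cutoff supported in $\cC\cap\{x>a-h\}$. Thus
\begin{equation}\label{cut}
\|u''\|_{H^{-1/2}}\lesssim F(a+h),\qquad \|\tilde f\|_{H^{-1/2}}\lesssim F(a-h).
\end{equation}
After multiplication by $\epsilon^{-1}$, the vectors in $V$ approach a compact subset of $\ker\dd x(p)\setminus0$ as $\epsilon\to0$. For small $h$ they therefore lie in a compact set $\cK\subset\cG$ that depends only on $a_0$.

By \eqref{V} and \eqref{max}, a geodesic with $\beta\in V$ stays in $\{\sigma=1\}$ for $|t|\le10$ and misses $\supp u'$ for $|t|\ge10$. Hence $I^\epsilon\tilde f=Iu'=If-Iu''$ on $V$. Homogeneity, \eqref{IJ}, Lemma~\ref{normal}(b) and \eqref{cut} give
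\[
\|I^\epsilon\tilde f\|_{L^2(V)}\lesssim\|If\|_{L^2(\cK)}+F(a+h).
\]
Take $\tilde v$ from Proposition~\ref{perturb}, applied to $\tilde f$ with $2k$ in place of $k$. The restriction of $\tilde f-\ds\tilde v$ to $\{z_n>-1/4\}$ then has an extension $e$, supported in $\{|z|\le3\}$, such that
\[
\|e\|_{H^{-1/2}}\lesssim\|If\|_{L^2(\cK)}+F(a+h)+h^kF(a-h).
\]

\emph{Step 3: return to the fixed gauge.} Extend $\tilde v$ and $e$ by zero to $\tilde M$, and put $r=u'-\ds\tilde v-e$. This field is supported in $\{x\le x(p)+12h\}$, and it vanishes in the part $\{z_n>-1/4\}$ of the chart. We claim that $Sr=0$ on $B_p$.

Suppose that the kernel of $S$ links a point of $B_p$ to a point $p'$ with $x(p')\le x(p)+12h$. Lemma~\ref{gauge}(i) gives $\dist(p,p')\le Ch$ and $x(p')\ge x(p)-Ch^2$. So $p'$ lies in the chart, $Z(p')\ge-Ch^2$, and $z_n(p')\ge-Ch>-1/4$. Thus $p'\notin\supp r$, which proves the claim.

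Also $S\ds\tilde v=0$ by Lemma~\ref{gauge}(iii). By \eqref{u}, $u=Su=S(u''+e)$ on $B_p$. Since $S$ is bounded on $H^{-1/2}$, \eqref{ball} follows.
\end{proof}

We can now prove the main estimate.

\begin{theorem}\label{main}
For every $s\ge0$ and $\chi_0\in C_c^\infty(\{x>0\})$ there are $\phi\in C_c^\infty(\cM_+)$ and $C>0$ such that, for all $f\in L^2(\Omega)$, the field $u$ in \eqref{dec} satisfies
\[
\|\chi_0u\|_{H^{s-1/2}(\tilde M)}\le C\|\phi If\|_{H^s(\cM_+)}.
\]
\end{theorem}

\begin{proof}
\emph{The case $s=0$.} Choose $a_0>0$ with $\supp\chi_0\subset\{x>3a_0\}$, and apply Lemma~\ref{three} with $k=5N+5$. Let $E>\|If\|_{L^2(\cK)}$, $G=E+F$ and $L=N+1$. The spare powers of $h$ absorb the constants. So there is $h_0<\min\{a_0,1/2\}$ with
\begin{equation}\label{dich}
G(a)\le\max\{h^{-L}G(a+h),\ h^{4L}G(a-h)\},\qquad a\ge a_0,\quad 0<h\le h_0.
\end{equation}
Call an interval $[a,a+h]$ \emph{steep} if $G(a)>h^{-L}G(a+h)$. For a steep interval in the range of \eqref{dich},
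\[
G(a-h)\ge h^{-4L}G(a)>(h/2)^{-2L}G(a),
\]
so one of the two halves of $[a-h,a]$ is steep.

If $[a,a+h_0]$ were steep for some $a\ge3a_0$, repeating this would give steep intervals of every length $2^{-j}h_0$, all to the right of $a-2h_0\ge a_0$. This is impossible, since $G$ is bounded and $G\ge E>0$. Therefore $G(a)\le h_0^{-L}G(a+h_0)$ for all $a\ge3a_0$. As $G=E$ on $[b,\infty)$, finitely many steps give $F(3a_0)\le CE$. Let $E\downarrow\|If\|_{L^2(\cK)}$ and use \eqref{pull}.

\emph{The case $s>0$.} This is elliptic regularity. Call a point $p$ with $x(p)>0$ \emph{good} if the estimate holds for some $\chi_0$ equal to $1$ near $p$. It suffices to show that all such points are good. Those outside $\Omega$ are, since $u$ vanishes near them.

Fix $\psi(t)$ with small support, equal to $1$ for $|t|\le t_1$. By \eqref{conc} there is $h_1>0$ such that $x(\gamma_\beta(\pm t_1))>x(p)+h_1$ for all $p\in\Omega$ and all unit $\beta\in\ker\dd x(p)$. We show that $p\in\Omega$ is good if all points of $\{x>x(p)+h_1\}$ are. The theorem then follows in finitely many steps down from $x=b$.

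Take $\chi\in C_c^\infty(\cG)$ equal to $1$ on the unit sphere of $\ker\dd x(p)$ and supported close to it. With $w$ from \eqref{IJ}, put $J=J_{\psi w}$. Then
\[
Ju=\chi If-J_{(1-\psi)w}u.
\]
By \eqref{max}, the last term sees $u$ only on a compact subset of $\{x>x(p)+h_1\}$. Lemma~\ref{normal}(b) and \eqref{pull} therefore give $\|J^*Ju\|_{H^{s+1/2}}\le C\|\phi If\|_{H^s}$ for some $\phi$. Also $Qu=0$ near $p$.

The system $(J^*J,Q)\in\Psi^{-1}$ has injective principal symbol at every $\zeta\in T_p^*\tilde M\setminus0$. Indeed, $\ker\zeta\cap\ker\dd x$ contains a unit vector because $n\ge3$. By Lemma~\ref{normal}(a), an element of the kernel has the form $\mathsf f(\theta)=i(\zeta\cdot\theta)\mathsf v(\theta)$. By Lemma~\ref{gauge}(iii), the symbol of $Q$ sends it to $\mathsf v$, so $\mathsf v=0$.

Multiply $u$ by a cutoff supported in $\{x>0\}$ and equal to $1$ on $\{x\ge x(p)/2\}$. If $\supp\chi$ is small, this changes neither $Ju$ nor, near $p$, $Qu$. Apply \eqref{elliptic} to the product, and bound the last term there by the case $s=0$. This shows that $p$ is good.
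\end{proof}

Theorem~\ref{main} measures $If$ on a set that includes geodesics missing $\Omega$, where $If=0$. It remains only to compare this with the restriction norm in \eqref{stab}.

\begin{lemma}\label{zero}
Suppose that $\{x=b\}$ does not meet $\partial M$. Let $\phi\in C_c^\infty(\cM_+)$, and let $s\ge0$ with $s-\frac12\notin\mathbb Z$. Then $\|\phi If\|_{H^s(\cM_+)}\le C\|If\|_{H^s(\cM_\Omega)}$ for $f\in H^s(\Omega)$.
\end{lemma}

\begin{proof}
For such $s$, extension by zero across a smooth boundary is bounded on the $H^s$ functions whose normal derivatives of order less than $s-\frac12$ have zero trace \cite[Chapter 1, Section 11]{LM}. So we may assume $s>\frac12$ and $If\in H^s(\cM_\Omega)$, and we must check these traces.

The boundary of $\cM_\Omega$ in $\cM_+$ consists of geodesics tangent to $\partial M$ or to the lid. We treat the former; for the latter, replace $\rho$ by $b-x$. Parametrize nearby geodesics by $(d,\xi)$, where $d=\max\rho\circ\gamma$ and $\xi$ gives the point and direction of tangency to $\{\rho=d\}$. Then $\cM_\Omega$ is $\{d>0\}$. By the Morse lemma, the geodesics have a smooth parameter $r$ with $\rho(\gamma(r))=d-r^2$. For each small $r$, the map $(d,\xi)\mapsto\gamma(r)$ is a submersion, since this is so at $r=0$. Hence, for a test function $\phi_0$,
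\[
A(d):=\int If(d,\xi)\phi_0(\xi)\,\dd\xi=\int_{r^2<d}\Phi(d-r^2,r)\,\dd r,
\]
where $\Phi(t,r)$ is the integral of $f$ over $\{\rho=t\}$ against a weight smooth in all variables.

Choose $\alpha$ with $\lfloor s-\frac12\rfloor<\alpha<s-\frac12$. The function $\Phi$ is smooth in $r$ with values in $H^s([0,t_0])\subset C^\alpha$, for a small $t_0$. It is therefore a polynomial plus $O(t^\alpha+|r|^{2\alpha})$. Odd powers of $r$ integrate to zero, so $A(d)=\sqrt d\,p_1(d)+O(d^\alpha)$ for a polynomial $p_1$. But $A\in H^s\subset C^\alpha$ as well, so $A(d)=p_2(d)+O(d^\alpha)$, where $p_2$ is its Taylor polynomial of degree $\lfloor\alpha\rfloor$. Comparing integer and half-integer powers gives $p_2=0$. Since $\phi_0$ was arbitrary, the traces vanish.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{local} and~\ref{global}]
For $\Omega_c$ take $x=\tilde x+c$, and for Theorem~\ref{global} take $x=\tilde x-\tau$, in both cases with $b>\max_Mx$. For $\Omega_{\tau,c}$ take $x=\tilde x-\tau+c$ and $b=c$. Condition \eqref{conc} then holds on $M_b\cap\{x\ge0\}$. In Theorem~\ref{global} this is the hypothesis, since $\dd\tilde x$ is a negative multiple of $\dd\rho$ on $\partial M$. In Theorem~\ref{local} it holds for $c<c_0$, uniformly in $\tau$, by openness and compactness.

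The decomposition is \eqref{dec}. It is linear, so Theorem~\ref{main} with $s=0$ shows that $u|_\Omega$ is determined by the local data. The estimate \eqref{stab} follows from Theorem~\ref{main} and Lemma~\ref{zero}, with $\chi_0=1$ near $K$; if $s$ is a half-integer, use them with $s-\frac14$. For a slab whose lid meets $\partial M$, Theorem~\ref{main} alone gives the stated estimate.
\end{proof}

\end{document}
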